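\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mc}{\mathfrak{c}}
\newcommand{\me}{\mathfrak{e}}
\newcommand{\mf}{\mathfrak{f}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\mp}{\mathfrak{p}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\mz}{\mathfrak{z}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\ad}{ad}
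\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the classification of positive triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive triple is a chain $H\subset K\subset G$ of compact Lie groups satisfying a condition of Tapp that yields quasi-positive curvature on $G/H$. Kerr and Tapp classified these triples by examining about sixty combinations of a base and a fiber. We give a short proof of their theorem. A critical point argument restricts the base, and the triple is then recovered from one simple ideal of $\mk$ and one homomorphism into $0$, $u(1)$ or $sp(1)$.
\end{abstract}

\maketitle

\section{Introduction}

The first simply connected manifolds of positive sectional curvature to be found beyond the rank one symmetric spaces were homogeneous. The homogeneous examples have been classified, and the list is short; see Wilking and Ziller~\cite{WZ} for the history and a complete proof. Many more homogeneous spaces become available if the metric may be inhomogeneous and need only have \emph{quasi-positive curvature}. This means that the sectional curvature is nonnegative everywhere and positive on all planes at some point.

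An early example of quasi-positive curvature is the exotic sphere of Gromoll and Meyer~\cite{GM}. Wilking~\cite{Wi2} constructed infinite families that are even positively curved on an open dense set, and Tapp~\cite{Tapp} found an algebraic criterion that produces further families. To state it, let $H\subset K\subset G$ be compact Lie groups with Lie algebras $\mh\subsetneq\mk\subsetneq\mg$, and fix a bi-invariant metric on $G$. Write $\ominus$ for orthogonal complements and superscripts for orthogonal projections, and put
\[
\mm=\mk\ominus\mh,\qquad \mp=\mg\ominus\mk,\qquad F=K/H,\qquad B=G/K.
\]
Thus $G/H$ fibers over $B$ with fiber $F$.

\begin{definition}[\cite{KT}]\label{D:pos}
The triple of groups, or of Lie algebras, is \emph{positive} if:
\begin{enumerate}
\item[(i)] any two commuting vectors of $\mp$ are linearly dependent;
\item[(ii)] any two commuting vectors of $\mm$ are linearly dependent;
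\item[(iii)] for some $A\in\mg$, we have $[Z^\mm,[A,W]^\mk]\neq0$ whenever $Z\in\mm\oplus\mp$ and $W\in\mp$ are linearly independent and commute.
\end{enumerate}
\end{definition}

Tapp proved that $G/H$ then admits quasi-positive curvature~\cite[Theorem~2.2]{Tapp}. Kerr and Tapp~\cite{KT} determined all positive triples and found new examples in the process. One of these, $G_2/U(2)$, was later shown by DeVito and Nance~\cite{DN} to be positively curved on an open dense set. The purpose of this note is to give a simpler proof of the classification, which is stated precisely as Theorem~\ref{T:Main}.

\begin{theorem}[Kerr--Tapp]
Up to isomorphism and common ideals, the positive triples are those for which the normal homogeneous metric on $G/H$ is positively curved, together with the examples of Section~2.
\end{theorem}

Conditions (i) and (ii) place both $B$ and $F$ on the Berger--Wilking list of positively curved normal homogeneous spaces. The proof in~\cite{KT} matches the entries of this list against each other. It does so four times, according to which ideals of $\mk$ act trivially on the base or on the fiber, and it treats about sixty combinations, several by separate arguments.

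We start from the same list, and use no result of~\cite{KT}. Two observations replace the matching. First, condition (iii) forces \emph{every} nonzero $K$-orbit in $\mp$ to contain a vector that commutes with nothing in $\mm\oplus\mp$ but its own multiples. With a dimension count, this shows that $B$ is two-point homogeneous when $\dim F\geq2$. Second, some simple ideal $\ms$ of $\mk$ acts nontrivially on $B$ and transitively on $F$. Then $\mh$ is the sum of $\mh\cap\ms$ and the graph of a homomorphism into $0$, $u(1)$ or $sp(1)$. All the ways in which ideals can be shared are recorded by this one homomorphism, so the list is read only once.

The first observation uses the device from Hunt's proof of the conjugacy of maximal tori~\cite{Hunt}, and strengthens \cite[Lemmas~5.2--5.4]{KT}, which give one such vector in each irreducible summand of $\mp$. The dimension count is that of \cite[Lemmas~5.5--5.7]{KT}. The second observation relies on Goursat's lemma, and a similar splitting appears in \cite[Sections~3 and~4]{WZ}.

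Section~2 lists the examples and Section~3 checks that they are positive. Section~4 recalls the Berger--Wilking list and describes $\mh$ as a graph. Section~5 contains the classification, which does not depend on Section~3.

\section{The known examples of positive triples}

The normal homogeneous metric on $G/H$ has positive curvature exactly when $\mm\oplus\mp$ contains no linearly independent commuting pair. Such a triple is positive, since (iii) is vacuous.

The other basic examples are collected in Table~\ref{Tab:ex}. The last column locates each one in \cite[Section~2 or Theorem~1.3]{KT}. Those from Section~2 of that paper go back to~\cite{Wi2,Tapp}. In (E8), $Spin(7)$ is the stabilizer of a unit vector in the spin representation of $Spin(9)$.

\begin{table}[ht]
\caption{Positive triples. Here $n\geq2$, except that $n\geq3$ in (E1).}\label{Tab:ex}
\footnotesize
\begin{tabular}{l|l|l|l}\hline
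 & $H$ & $K\subset G$ & in \cite{KT}\\ \hline
(E1) & $SO(n-1)$ & $SO(n)\subset SO(n+1)$ & (2.1)\\ \hline
(E2) & $S(U(1)U(1)U(n-1))$ & $S(U(1)U(n))\subset SU(n+1)$ & (2.8)\\
(E3) & $H_{k,l}$, $k\neq0$ & & (2.7)\\ \hline
(E4) & $\Delta Sp(1)\times Sp(n-1)$ & $Sp(1)Sp(n)\subset Sp(n+1)$ & (2.1)\\
(E5) & $Sp(1)\times1\times Sp(n-1)$ & & (2.5)\\
(E6) & $Sp(1)\times U(1)\times Sp(n-1)$ or & & 1.3(4)\\
 & $Sp(1)\times Sp(1)\times Sp(n-1)$ & & (2.3)\\ \hline
(E7) & $Sp(1)\times Sp(1)_{\max}$ & $Sp(1)Sp(2)\subset Sp(3)$ & 1.3(5)\\ \hline
(E8) & $Spin(7)$ or $Spin(8)$ & $Spin(9)\subset F_4$ & (2.2), (2.4)\\ \hline
(E9) & $SU(2)$ & $SU(3)\subset G_2$ & 1.3(2)\\
(E10) & $U(2)$ & & 1.3(3)\\ \hline
(E11) & $SU(3)$ & $G_2\subset Spin(7)$ & 1.3(1)\\ \hline
\end{tabular}
\end{table}

In (E3), $k$ and $l$ are integers and
\[
H_{k,l}=\{\diag(z^k,z^l,C)\mid z\in U(1),\ C\in U(n-1)\}\cap SU(n+1).
\]
The value $k=0$ is admitted in~\cite{KT} but not in~\cite{Tapp}. We omit it, because $\mm$ then contains the center of $\mk$ and (ii) fails.

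Suppose that a closed connected subgroup $L\subset K$ commutes with $H$ and meets it in a finite set. The \emph{extension} of the triple by $L$ is
\[
\{(hx,x)\mid h\in H,\ x\in L\}\subset K\times L\subset G\times L .
\]
This is the construction of \cite[Lemma~4.4]{KT}, with both exponents equal to $1$. We need only the following instances:
\begin{enumerate}
\item[(X1)] (E3), extended by the circle $\{\diag(1,z^{n-1},\bar zI)\}$;
\item[(X2)] (E5), extended by $1\times U(1)\times1$ or by $1\times Sp(1)\times1$;
\item[(X3)] (E9), extended by the center of $U(2)\subset SU(3)$.
\end{enumerate}

\section{Positivity of the examples}

For completeness we verify that the examples are positive. The method of this section is that of~\cite{Tapp} and \cite[Section~3]{KT}, and the terminology comes from~\cite{KT}.

\begin{definition}
A nonzero vector $W\in\mp$ is \emph{fat} if $\ad_W$ is injective on $\mm$. It is \emph{strongly fat} if the kernel of $\ad_W$ on $\mm\oplus\mp$ is $\R W$.
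\end{definition}

\begin{prop}\label{P:fat}
If $K$ is transitive on the unit sphere of $\mp$, then every fat vector $A$ satisfies condition \textup{(iii)}.
\end{prop}

\begin{proof}
Let $Z$ and $W$ be as in (iii), and put $X=Z^\mm$. By transitivity $[\mk,W]=\mp\ominus\R W$, so a vector $Y\in\mp$ satisfies $[Y,W]^\mk=0$ only if $Y\in\R W$. Since $[Z^\mp,W]^\mk=[Z,W]^\mk=0$, we get $Z^\mp\in\R W$. Hence $X\neq0$ and $[X,W]=0$. The vector $[X,A]$ is nonzero and orthogonal to $W$, and therefore
\[
[X,[A,W]^\mk]=[X,[A,W]]^\mk=[[X,A],W]^\mk\neq0.\qedhere
\]
\end{proof}

\begin{prop}\label{P:ex}
The triples \textup{(E1)--(E11)} and \textup{(X1)--(X3)} are positive.
\end{prop}

\begin{proof}
In Table~\ref{Tab:ex}, conditions (i) and (ii) follow from Theorem~\ref{T:B} below, and $K$ is transitive on the unit sphere of $\mp$. So we only need a fat vector. Outside (E3), (E5), (E6) and (E7), the group $H$ contains the stabilizer in $K$ of a unit vector of $\mp$, and that vector is fat.

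In (E5)--(E7) we have $\mm\subset sp(n)$, and the stabilizer in $sp(n)$ of $e_1\in\HH^n\cong\mp$ is the lower block $sp(n-1)$. So $e_1$ is fat provided that $\mh$ projects onto this block. This is clear in (E5) and (E6). In (E7) it holds because the Lie algebra of $Sp(1)_{\max}$ has a basis whose lower right entries are $i/2$, $j$ and $k$; see~\cite{Wi1}.

In (E3), a vector $X\in\mm$ has the form
\[
\begin{pmatrix} ia&0&0\\ 0&ib&-v^*\\ 0&v&icI\end{pmatrix},\qquad v\in\C^{n-1},\quad k(a-c)+l(b-c)=0.
\]
It sends $e_1+e_2\in\C^n\cong\mp$ to $(i(b-a)-\bar v_1,\ v_1+i(c-a),\ v_2,\dots,v_{n-1})$. If this vanishes, then $b=c$, so $a=c$ and $v=0$. Since $X$ is traceless, $X=0$. Thus $e_1+e_2$ is fat.

Finally, an extension has the same $\mp$ as the original triple, and the projection onto $\mg$ is a homomorphism that maps the new $\mm$ injectively into the old one. Condition (ii) and the fat vector are therefore inherited.
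\end{proof}

\section{Preliminary results}

Two pairs or triples of Lie algebras are \emph{isomorphic} if an isomorphism of the largest algebras matches the subalgebras. A pair or triple is \emph{reduced} if its smallest algebra contains no nonzero ideal of its largest. Splitting off the largest common ideal makes any pair or triple reduced.

We quote the following theorem of Berger~\cite{Be}, as completed by Wilking~\cite{Wi1}. The list can also be read from Table~B and the first three rows of Table~A in~\cite{WZ}.

\begin{theorem}[Berger, Wilking]\label{T:B}
Let $K\subset G$ be compact Lie groups with $\dim G/K\geq2$. Then $\mg\ominus\mk$ contains no linearly independent commuting pair if and only if the reduced part of $\mk\subset\mg$ is isomorphic to a pair in Table~\ref{Tab:B}.
\end{theorem}

\begin{table}[ht]
\caption{Positively curved pairs. Here $n\geq1$, except that $n\geq2$ in type 1.}\label{Tab:B}
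\footnotesize
\begin{tabular}{r|l|l|l|l}\hline
type & space & $\mk\subset\mg$ & $\ml$ & $(f,b)$\\ \hline
1 & $S^n$ & $so(n)\subset so(n+1)$ & &\\
2 & $\CP^n$ & $u(n)\subset su(n+1)$ & &\\
3 & $\HP^n$ & $sp(1)\oplus sp(n)\subset sp(n+1)$ & &\\
4 & $\OP^2$ & $spin(9)\subset\mf_4$ & &\\
5 & $S^6$ & $su(3)\subset\mg_2$ & &\\
6 & $S^7$ & $\mg_2\subset spin(7)$ & &\\ \hline
7 & $S^{2n+1}$ & $su(n)\oplus\Delta\me\subset su(n+1)\oplus\me$ & $u(n)\oplus\me$ & $(1,2n)$\\
8 & $S^{4n+3}$ & $sp(n)\oplus\Delta\me\subset sp(n+1)\oplus\me$ & $sp(1)\oplus sp(n)\oplus\me$ & $(3,4n)$\\
9 & $\CP^{2n+1}$ & $u(1)\oplus sp(n)\subset sp(n+1)$ & $sp(1)\oplus sp(n)$ & $(2,4n)$\\
10 & $S^{15}$ & $spin(7)\subset spin(9)$ & $spin(8)$ & $(7,8)$\\
11 & $B^{13}$ & $u(1)\oplus sp(2)\subset su(5)$ & $u(4)$ & $(5,8)$\\
12 & $W_{1,1}$ & $u(1)\oplus\Delta su(2)\subset su(3)\oplus su(2)$ & $u(2)\oplus su(2)$ & $(3,4)$\\ \hline
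13 & $B^7$ & $so(3)_{\max}\subset so(5)$ & &\\ \hline
\end{tabular}
\end{table}

In the table, $\Delta$ denotes a diagonal embedding. The algebra $\me$ is $0$ or $u(1)$ in type 7, and $0$, $u(1)$ or $sp(1)$ in type 8. For types 7--12 we record an intermediate subalgebra $\ml$, with $f=\dim(\ml\ominus\mk)$ and $b=\dim(\mg\ominus\ml)$. The choice of bi-invariant metric is immaterial in the theorem: two choices differ by an invertible map $P$ commuting with every $\ad_X$, and $[PX,PY]=P^2[X,Y]$.

The next lemma describes the fiber of a positive triple.

\begin{lem}\label{L:graph}
Assume that condition \textup{(ii)} holds and $\dim F\geq2$. Let $\mk'$ be an ideal of $\mk$ with $\mk'+\mh=\mk$. Then $\mk'$ contains a simple ideal $\ms$ with the following properties, where $\mh_0=\mh\cap\ms$.
\begin{enumerate}
\item[(a)] The pair $\mh_0\subset\ms$ has codimension $\dim F$. It appears in Table~\ref{Tab:B}, unless $\ms\cong su(3)$ and $\dim F=7$.
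\item[(b)] Let $\mz$ be the subalgebra of vectors in $\ms\ominus\mh_0$ that commute with $\mh_0$. There is a homomorphism $\phi:\mk\ominus\ms\to\mz$ such that
\[
\mh=\mh_0\oplus\{Y+\phi(Y)\mid Y\in\mk\ominus\ms\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Divide $\mk$ by the largest ideal contained in $\mh$, and denote images by bars. By Theorem~\ref{T:B}, the pair $\bar\mh\subset\bar\mk$ is in Table~\ref{Tab:B}. We look for a simple ideal $\bar\ms\subset\bar\mk'$ with $\bar\ms+\bar\mh=\bar\mk$. If $\bar\mk$ is simple, take $\bar\ms=\bar\mk$. If the pair is $so(3)\subset so(4)$, any simple ideal in $\bar\mk'$ will do, and it gives the pair $0\subset su(2)$ of type 7. Otherwise the type is 7, 8 or 12. The second summand of $\bar\mk$ then has dimension less than $\dim F$, so $\bar\mk'$ contains the first summand, which we take as $\bar\ms$. Only type 12 yields a pair $\bar\mh\cap\bar\ms\subset\bar\ms$ outside the table. Lifting $\bar\ms$ to a simple ideal $\ms\subset\mk'$, we obtain $\ms+\mh=\mk$ and (a).

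Since $\mh_0$ is an ideal of $\mh$, its complement $\mh\ominus\mh_0$ is an ideal commuting with $\mh_0$. Because $\ms+\mh=\mk$, this complement projects isomorphically onto $\mk\ominus\ms$, so it is the graph of a homomorphism $\phi:\mk\ominus\ms\to\ms$. Both $Y$ and $Y+\phi(Y)$ are orthogonal to $\mh_0$ and commute with it. Hence $\phi(Y)\in\mz$.
\end{proof}

\section{The classification of positive triples}

\begin{theorem}\label{T:Main}
Every reduced positive triple of Lie algebras is isomorphic to one of the following, all of which are positive:
\begin{enumerate}
\item a triple for which the normal homogeneous metric on $G/H$ has positive curvature;
\item one of the triples \textup{(E1)--(E11)};
\item one of the extensions \textup{(X1)--(X3)}.
\end{enumerate}
\end{theorem}

This implies \cite[Theorem~5.1]{KT}: our item (2) is contained in items (2) and (3) there, and our item (3) in item (4).

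Positivity was checked in Sections 2 and 3. For the classification, fix a reduced positive triple and a vector $A$ as in (iii). We may take the groups to be connected.

\begin{lem}\label{L:orbit}
Every nonzero $K$-orbit in $\mp$ contains a strongly fat vector.
\end{lem}

\begin{proof}
Choose $W$ on the orbit so that $\lb A,W\rb$ is maximal. For every $Y\in\mk$,
\[
0=\lb A,[Y,W]\rb=-\lb[A,W],Y\rb .
\]
Thus $[A,W]^\mk=0$. By (iii), no $Z\in\mm\oplus\mp$ independent of $W$ commutes with $W$.
\end{proof}

\begin{lem}\label{L:dim}\leavevmode
\begin{enumerate}
\item[(a)] If $\ml\supset\mk$ is a subalgebra and $V\subset\mg\ominus\ml$ is a nonzero $\ml$-invariant subspace, then $\dim(\ml\ominus\mh)<\dim V$. In particular, $\dim F<\dim B$.
\item[(b)] If $\mg'$ is an ideal of $\mg$ with $\mg'\cap\mp\neq0$, then $(\mk\cap\mg')+\mh=\mk$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), choose a strongly fat $W\in V$. Then $\ad_W$ maps $\ml\ominus\mh$ injectively into $V\ominus\R W$.

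For (b), choose a strongly fat $W$ in the $K$-invariant subspace $\mg'\cap\mp$. It commutes with $\mg\ominus\mg'$, so $(\mg\ominus\mg')\cap(\mg\ominus\mh)=0$. Taking orthogonal complements gives $\mg'+\mh=\mg$, and we intersect with $\mk$.
\end{proof}

\begin{lem}\label{L:circle}
If $\dim F=1$, then alternative \textup{(1)} of Theorem~\ref{T:Main} holds.
\end{lem}

\begin{proof}
The algebra $\mh$ acts skew-symmetrically, hence trivially, on the line $\mm$. So $\mm$ is central in $\mk$, and the bracket in (iii) always vanishes. It follows that every nonzero vector of $\mp$ is strongly fat. Every $2$-plane in $\mm\oplus\mp$ contains such a vector, so none is abelian.
\end{proof}

From now on $\dim F\geq2$, and so $\dim B\geq3$. The reduced part of $\mk\subset\mg$ is in Table~\ref{Tab:B}, and we call its type the type of the base.

\begin{lem}\label{L:base}
The base has one of the types \textup{1--6}.
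\end{lem}

\begin{proof}
Suppose that the type is one of 7--12. Let $\ml$ be the intermediate subalgebra from the table, enlarged by the common ideal of $\mk$ and $\mg$. Lemma~\ref{L:dim}(a), applied to $\mk$ acting on $\ml\ominus\mk$ and to $\ml$ acting on $\mg\ominus\ml$, gives
\[
2\leq\dim F<\min(f,\,b-f).
\]
This leaves only type 8 with $n\geq2$ and type 11, and in both $\dim F=2$. The ideal $\mg'=sp(n+1)$ or $su(5)$ of $\mg$ contains $\mg\ominus\ml$, and $\mk\cap\mg'$ is $sp(n)$ or $u(1)\oplus sp(2)$. By Lemmas~\ref{L:dim}(b) and~\ref{L:graph}(a), Table~\ref{Tab:B} would contain a pair of codimension $2$ in some $sp(n)$ with $n\geq2$. But its only pair of codimension $2$ is $so(2)\subset so(3)$.

In type 13, identify $\R^5$ with the traceless symmetric $3\times3$ matrices, on which $so(3)_{\max}$ acts by commutators. Let $u,v$ be linearly independent diagonal matrices in $\R^5$. For $X\in so(3)$ we have $\tr([X,u]v)=\tr(X[u,v])=0$, so the element $W=u\wedge v$ of $so(5)$ lies in $\mp$. Its centralizer in $so(5)$ is $so(2)\oplus so(3)$, so $\ad_W$ has rank $6$. However, $W$ is conjugate to a strongly fat vector, which makes this rank at least $\dim(\mm\oplus\mp)-1=\dim F+6$. This is a contradiction.
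\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Write $\mg=\mg'\oplus\ma$ and $\mk=\mk'\oplus\ma$ orthogonally, where $\ma$ is the largest ideal of $\mg$ contained in $\mk$. The pair $\mk'\subset\mg'$ has one of the types 1--6, and we regard $S^4$ as $\HP^1$. Since $\mp\subset\mg'$, Lemma~\ref{L:dim}(b) gives $\mk'+\mh=\mk$. Let $\ms$, $\mh_0$, $\mz$ and $\phi$ be as in Lemma~\ref{L:graph}, and put $\mc=\mk'\ominus\ms$. Then
\[
\mk=\ms\oplus\mc\oplus\ma,\qquad \mh=\mh_0\oplus\operatorname{graph}(\phi),\qquad \phi:\mc\oplus\ma\to\mz .
\]
The kernel of $\phi|_\ma$ is an ideal of $\mg$ contained in $\mh$. As the triple is reduced, \emph{$\phi$ is injective on $\ma$}. Identifying $\ma$ with $\phi(\ma)$, we can therefore write the triple as
\begin{equation}\label{E:ext}
\mh'\oplus\Delta\ma\subset\mk'\oplus\ma\subset\mg'\oplus\ma,
\end{equation}
where $\mh'=\mh\cap\mg'=\mh_0\oplus\operatorname{graph}(\phi|_\mc)$. When $\ma\neq0$, this is the extension of $\mh'\subset\mk'\subset\mg'$ by $\phi(\ma)$.

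It remains to read off $\mh_0$ and $\phi$. For each simple ideal $\ms$ of $\mk'$, Table~\ref{Tab:C} lists the subalgebras $\mh_0$ that satisfy Lemma~\ref{L:graph}(a) and have codimension less than $\dim B$. We use here the isomorphisms $so(3)\cong su(2)\cong sp(1)$, $so(5)\cong sp(2)$ and $so(6)\cong su(4)$. The bound on the codimension removes the following candidates:
\begin{itemize}
\item over $S^n$, those of codimension $3$ in $so(3)$, $6$ or $7$ in $so(5)$ and $so(6)$, $7$ in $so(7)$, and $15$ in $so(9)$;
\item over $\CP^3$ and $S^6$, the one of codimension $7$ in $su(3)$;
\item over $\CP^5$, the one of codimension $13$ in $su(5)$.
\end{itemize}

A priori $\mh_0$ is determined only up to an automorphism of $\ms$. Apart from triality, the outer automorphisms of these algebras are represented by a reflection for $so(2m)$ and by complex conjugation for $su(n)$, and these preserve the standard subalgebras in the table. Triality accounts for the entry $spin^\pm(7)$. So we may put $\mh_0$ in the listed position by an inner automorphism of $\ms$, which extends to $\mg$ and preserves $\mk$.

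\begin{table}[ht]
\caption{The possibilities for $\mh_0$.}\label{Tab:C}
\footnotesize
\begin{tabular}{l|l|l|l|l}\hline
$B$ & $\ms$ & $\mc$ & $\mh_0$ & outcome\\ \hline
$S^n$, $n\geq3$, $n\neq4$ & $so(n)$ & $0$ & $so(n-1)$ & (E1)\\
 & & & $spin^\pm(7)$, $n=8$ & type 10\\ \hline
$\CP^n$, $n\geq2$ & $su(n)$ & $u(1)$ & $u(n-1)$ & (E2)\\
 & & & $sp(2)$, $n=4$ & type 11\\
 & & & $su(n-1)$ & Case 1\\ \hline
$\HP^n$, $n\geq2$ & $sp(n)$ & $sp(1)$ & $u(1)\oplus sp(n-1)$ & (E6)\\
 & & & $sp(1)\oplus sp(n-1)$ & (E6)\\
 & & & $so(3)_{\max}$, $n=2$ & (E7)\\
 & & & $sp(n-1)$ & Case 2\\ \hline
$\HP^n$, $n\geq1$ & $sp(1)$ & $sp(n)$ & $u(1)$ & type 9\\
 & & & $0$ & Case 2\\ \hline
$\OP^2$ & $spin(9)$ & $0$ & $spin(7)$ or $spin(8)$ & (E8)\\ \hline
$S^6$ & $su(3)$ & $0$ & $u(2)$ & (E10)\\
 & & & $su(2)$ & Case 3\\ \hline
$S^7$ & $\mg_2$ & $0$ & $su(3)$ & (E11)\\ \hline
\end{tabular}
\end{table}

Outside the lines marked Case 1, 2 or 3, the action of $\mh_0$ on $\ms\ominus\mh_0$ has no nonzero fixed vector, so $\mz=0$. Then $\ma=0$ and $\mh=\mh_0\oplus\mc$, which gives the outcome in the last column. An outcome ``type $t$'' means that the pair $\mh\subset\mg$ itself has type $t$, so that alternative (1) holds.

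\smallskip\noindent\emph{Case 1: $B=\CP^n$.}
Here $\mz$ is the line spanned by $T=i\diag(0,n-1,-I)$ if $n\geq3$, and $\mz=su(2)$ if $n=2$. If $\ma$ is not abelian, then $n=2$ and $\phi(\ma)=\mz$. Since $\phi(\mc)$ commutes with $\phi(\ma)$, it is zero, and $\mh\subset\mg$ has type 12.

If $\ma$ is abelian, so is the image of $\phi$, and after a conjugation this image lies in $\R T$. Then $\mh'=su(n-1)\oplus\R\xi$, where $\xi=i\diag(k,l,mI)$ has a nonzero $\mc$-component, that is, $k\neq0$. As $\mg'$ is semisimple, $\mh'=\mh\cap\mg'$ belongs to a closed subgroup, so we may scale $\xi$ to make $k$ and $l$ integers. By~\eqref{E:ext}, the triple is (E3) or (X1).

\smallskip\noindent\emph{Case 2: $B=\HP^n$.}
Here $\mz=sp(1)$ and $\mc$ is simple. Suppose first that $\phi(\mc)=0$. After a conjugation, $\phi(\ma)$ is $0$, the standard $u(1)$, or $sp(1)$. By~\eqref{E:ext}, the triple is (E5) or (X2) when $\mh_0=sp(n-1)$ with $n\geq2$, and $\mh\subset\mg$ has type 8 when $\mh_0=0$.

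Otherwise $\mc=sp(1)$ and $\phi|_\mc$ is an isomorphism onto $\mz$, which we may conjugate to the standard one. Since $\phi(\ma)$ commutes with $\phi(\mc)=\mz$, we have $\ma=0$. The triple is (E4) if $n\geq2$. If $n=1$, it is $so(3)\subset so(4)\subset so(5)$, which belongs to (E1).

\smallskip\noindent\emph{Case 3: $B=S^6$.}
Here $\mc=0$ and $\mz$ is the center of $u(2)$. The triple is (E9) if $\ma=0$, and (X3) otherwise.
\end{proof}

\end{document}
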